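\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ptwo}{\mathcal P_2(\mathbb R^d)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sB}{\mathscr B}
\newcommand{\br}[2]{\mathopen{[\mkern-3mu[}#1,#2\mathclose{]\mkern-3mu]}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

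\title{Lie-Lions brackets of nonsmooth nonlocal vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a commutation criterion for two nonlocal continuity equations which requires no differentiability of the velocities and holds on any closed invariant class of laws. For Lipschitz fields, the Lie-Lions bracket exists at a dense set of laws of the class, and the flows commute if and only if its projection onto the Wasserstein tangent space vanishes at these laws. For log-Lipschitz fields, the same holds with a bracket defined by duality with linear observables. The norm of the projected bracket is the exact leading coefficient of the commutation defect in $W_2$. When the total derivatives are continuous, the criterion holds for every Osgood modulus which is H\"older of some order greater than $1/2$, and we show that it fails at the order $1/2$. The results cover Coulomb and Biot-Savart interactions on bounded densities, where the class contains no empirical measure.
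\end{abstract}

\section{Introduction}

Let $\Ptwo$ denote the quadratic Wasserstein space over $\R^d$, with distance $W_2$. A velocity $f(x,\mu)$, depending on a position and on a law, drives the equation
\begin{equation}\label{continuity}
\partial_t\mu_t+\dv\big(f(\cdot,\mu_t)\mu_t\big)=0,
\end{equation}
whose flow is written $\Phi^f_t$. We ask when two such flows commute.

Boulard, Hayat, Piccoli and Tr\'elat \cite[Theorem~2.11]{BHPT} answered this question for fields which are defined on all of $\R^d\times\Ptwo$, are continuously differentiable in the sense of Lions, and satisfy suitable growth bounds. The flows then commute exactly when the \emph{Lie-Lions bracket}
$$
\br fg=\cD_fg-\cD_gf,\qquad \cD_fg(x,\mu)=\partial_xg(x,\mu)f(x,\mu)+\int\partial_\mu g(x,\mu)(y)f(y,\mu)\,d\mu(y),
$$
vanishes identically. Their proof applies the classical criterion to $N$ particles and lets $N$ tend to infinity. Three natural situations are left out. The usual well-posedness theory for \eqref{continuity} assumes only Lipschitz bounds. Singular interactions, as in the two-dimensional Euler equation, are not even Lipschitz, and their flows act on bounded densities rather than on empirical laws. Finally, two flows may commute on a given class of laws, or at a given initial law, although their bracket is nonzero there. We treat all three by an argument which does not use particles.

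\paragraph{Commutation criterion.}
Let $\cK\subset\Ptwo$ be a class of laws invariant under both flows, in the sense of Assumption~\ref{ass:flows}. Theorem~\ref{thm:criterion} states that
$$
\text{the flows commute on }\cK\quad\Longleftrightarrow\quad\dv\big(\mu\,\br fg(\cdot,\mu)\big)=0\ \text{ on }\cK .
$$
For Lipschitz fields, we prove that the bracket exists at a dense set of laws of $\cK$, and the condition is needed only at these laws. For log-Lipschitz fields, and more generally for Osgood moduli which are $O(r^\alpha)$ with $\alpha>4/5$, the condition is understood in a weak sense and no further regularity is assumed. If $\cD_fg$ and $\cD_gf$ are bounded and continuous, then $\alpha>1/2$ suffices. This last exponent is optimal (Theorem~\ref{thm:sharp}). In particular, the criterion does not follow from well-posedness alone. We do not know the optimal exponent for the weak criterion.

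\paragraph{Quantitative formulas.}
Let $P_\mu$ be the orthogonal projection of $L^2(\mu;\R^d)$ onto the closure of the gradients of test functions. At every law where the bracket exists,
$$
W_2\big(\Phi^g_h\Phi^f_h\mu,\Phi^f_h\Phi^g_h\mu\big)=h^2\big\|P_\mu\br fg(\cdot,\mu)\big\|_{L^2(\mu)}+o(h^2).
$$
For $L$-Lipschitz fields, we obtain for finite times
$$
W_2\big(\Phi^g_s\Phi^f_t\mu,\Phi^f_t\Phi^g_s\mu\big)\le\frac{(e^{L|s|}-1)(e^{L|t|}-1)}{L^2}\,\sup_\nu\big\|P_\nu\br fg(\cdot,\nu)\big\|_{L^2(\nu)},
$$
where $\nu$ ranges over the limits of laws reachable from $\mu$ in time $|s|+|t|$ at which the bracket exists (Theorem~\ref{thm:quantitative}).

The main difficulty is that the hypothesis concerns laws only. The flows lifted to random variables need not commute, and their defect may be much larger than $h^2$. Moreover, a bound against smooth observables does not by itself control $W_2$ at the same order. We first bound the defect against smooth observables by dyadic subdivision. We then show that a gradient carried by a short nonsmooth flow stays close to the gradient of a $C^{1,1}$ function (Lemma~\ref{lem:gradient}). This allows us to test a Kantorovich potential against defects at a much smaller scale.

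\paragraph{Examples.}
Section~\ref{sec:examples} gives the criterion, with an explicit bracket, for kernels with a Coulomb singularity. It also contains the counterexample at the exponent $1/2$.

\paragraph{Related work.}
The bracket of smooth nonlocal fields also appears in \cite{GPS}, and further sources are discussed in \cite{BHPT}. For vector fields on $\R^d$, the commutation criterion is due to Rampazzo and Sussmann \cite{RS} in the Lipschitz case and to Yao \cite{Yao} in the log-Lipschitz case. Sobolev fields are studied in \cite{CT,RST,RZ}, and the sharp exponent was found by Bianchini and Talamini \cite{BT}. These results concern flows of points and use the Lebesgue measure, which has no counterpart on $\cK$. Calcaterra \cite{Cal} gives a criterion in metric spaces, assuming that the commutator is locally uniformly of higher order in the distance. Obtaining such a bound from a pointwise weak condition is the main step here.

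Several tools are borrowed. The selection of nested squares is Goursat's argument, and the dyadic decomposition of a flow commutator is also the basis of \cite{BT}. The surface in Lemma~\ref{lem:rademacher} is in the spirit of Alberti's Lusin theorem for gradients \cite{Alb}. Lemma~\ref{lem:duality} adapts the Hamilton-Jacobi duality of Kuwada \cite{Kuw}; its case $\Gamma=0$ corresponds to the inequality of Rio, proved in all dimensions by Bo{\l}botowski and Bouchitt\'e \cite{BB}. The counterexample iterates the classical production of brackets by fast oscillations \cite{KJ}, in the manner of convex integration.

\medskip
Section~\ref{sec:setting} contains the definitions and the main statements. Section~\ref{sec:dyadic} estimates the commutator against observables, and Section~\ref{sec:wasserstein} passes to $W_2$ and proves the criterion. Examples follow in Section~\ref{sec:examples} and open questions in Section~\ref{sec:conclusion}. Two lemmas on optimal transport are proved in the appendix.

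\section{Nonlocal flows and commutation}\label{sec:setting}

\subsection{Invariant classes and flows}

Let $\cH=L^2((0,1);\R^d)$, with norm $\|\cdot\|$ and scalar product $\langle X,Y\rangle=\E[X\cdot Y]$. The law of $X$ is $\mu_X$. A \emph{relabelling} is a Borel map $\pi$ of $(0,1)$ into itself which preserves the Lebesgue measure; it need not be invertible. By the gluing lemma \cite[Lemma~5.3.2]{AGS}, every coupling of $\mu_X$ and $\mu_Y$ is the law of a pair $(X\circ\pi,Y\circ\pi')$. Hence
\begin{equation}\label{W2}
W_2(\mu_X,\mu_Y)=\min_{\pi,\pi'}\|X\circ\pi-Y\circ\pi'\|.
\end{equation}

We fix a class $\cK=\bigcup_{R\ge1}\cK_R$, where the $\cK_R$ form an increasing sequence of closed subsets of $\Ptwo$, and we set $\cH_R=\{X\mid\mu_X\in\cK_R\}$. A \emph{nonlocal field on $\cK$} assigns to each $\mu\in\cK$ a map $u(\cdot,\mu)\in L^2(\mu;\R^d)$. Its lift is $\widehat u(X)=u(X,\mu_X)\in\cH$. An \emph{Osgood modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$, vanishing only at $0$, with $\int_0^1dr/\omega(r)=\infty$.

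We write $\Phi^u_tX$ for the solution of $\dot X=\widehat u(X)$. A \emph{word} is a finite composition of maps $\Phi^f_{t_i}$ and $\Phi^g_{t_i}$, with $t_i\in\R$, and its \emph{duration} is $\sum|t_i|$.

\begin{assumption}\label{ass:flows}
The fields $f,g$ on $\cK$ satisfy the following, for some Osgood modulus $\omega$ and every $R$.
\begin{enumerate}[label=(\alph*)]
\item For $u\in\{f,g\}$ and $X,Y\in\cH_R$, we have $\|\widehat u(X)\|\le C_R$ and $\|\widehat u(X)-\widehat u(Y)\|\le C_R\,\omega(\|X-Y\|)$.
\item There are $T>0$ and $R'$ such that all words of duration at most $T$ are defined on $\cH_R$, and their trajectories stay in $\cH_{R'}$.
\end{enumerate}
\end{assumption}

A time $T$ as in (b) is called \emph{admissible} for $R$. The flows are \emph{complete} if every $T$ is admissible for every $R$. The fields are \emph{Lipschitz} if (a) holds with $\omega(r)=r$.

By (a) and Osgood's lemma, solutions which stay in some $\cH_R$ are unique and depend continuously on their initial value. In particular, every word $\Theta$ satisfies
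\begin{equation}\label{equivariance}
\Theta(X\circ\pi)=\Theta(X)\circ\pi .
\end{equation}
Thus $X\circ\pi=X'\circ\pi'$ implies $\Theta(X)\circ\pi=\Theta(X')\circ\pi'$. Taking $X'=X$, with $\pi,\pi'$ conditionally independent given $X\circ\pi$, shows that $\Theta X$ is a Borel function of $X$. Taking any $X'$ with the law of $X$ shows that this function depends only on $\mu_X$. Words therefore act on laws, we keep the same notation for this action, and $\mu_t=\Phi^f_t\mu$ solves \eqref{continuity}. By \eqref{W2}, a word of duration $t$ whose trajectories stay in $\cH_R$ satisfies
\begin{equation}\label{stability}
W_2(\Theta\mu,\Theta\nu)\le r(t),\qquad\text{where }\dot r=C_R\,\omega(r),\quad r(0)=W_2(\mu,\nu).
\end{equation}
For $\mu\in\cK_R$ and $T$ admissible, $\cO_T(\mu)\subset\cK_{R'}$ denotes the closure of the set of laws $\Theta\mu$, with $\Theta$ of duration at most $T$.

\begin{assumption}\label{ass:holder}
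There is $\alpha\in(1/2,1)$ such that $\omega(r)=O(r^\alpha)$ as $r\to0$, and one of the following holds.
\begin{enumerate}[label=(H\arabic*)]
\item $\alpha>4/5$.
\item For every $R$, we have $\|\widehat g(\Phi^f_tX)-\widehat g(X)\|+\|\widehat f(\Phi^g_tX)-\widehat f(X)\|\le C_R|t|$ for all $X\in\cH_R$ and all $|t|$ small enough in terms of $R$.
\end{enumerate}
\end{assumption}

Log-Lipschitz fields satisfy (H1), and Lipschitz fields satisfy both conditions.

\subsection{Weak and pointwise brackets}

For $\varphi\in C_c^\infty(\R^d)$, let $F_\varphi(\mu)=\int\varphi\,d\mu$. Its derivative along the flow of $u$ is $\sL_uF_\varphi(\mu)=\int\nabla\varphi\cdot u(\cdot,\mu)\,d\mu$.

\begin{definition}\label{def:weak}
For $\mu\in\cK$ and a small square $Q=[t_1,t_2]\times[s_1,s_2]$ containing the origin, we set
$$
\sB_Q\varphi(\mu)=\frac1{|Q|}\bigg(\int_{s_1}^{s_2}\Big[\sL_gF_\varphi(\Phi^f_t\Phi^g_s\mu)\Big]_{t=t_1}^{t=t_2}ds-\int_{t_1}^{t_2}\Big[\sL_fF_\varphi(\Phi^g_s\Phi^f_t\mu)\Big]_{s=s_1}^{s=s_2}dt\bigg).
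$$
We denote by $\beta(\mu)$ the least $b\ge0$ such that $\limsup_{|Q|\to0}|\sB_Q\varphi(\mu)|\le b\|\nabla\varphi\|_{L^2(\mu)}$ for all $\varphi\in C_c^\infty(\R^d)$, with $\beta(\mu)=\infty$ if there is none. The \emph{weak bracket vanishes} at $\mu$ if $\beta(\mu)=0$.
\end{definition}

This is the mean of $\sL_f\sL_gF_\varphi-\sL_g\sL_fF_\varphi$ over $Q$, integrated by parts so that no derivative of $f$ or $g$ appears. No uniformity in $\mu$ or $\varphi$ is required in the limit.

\begin{definition}\label{def:regular}
A law $\mu=\mu_X\in\cK$ is \emph{regular} if there are $U,V\in\cH$ such that, as $(t,s)\to0$,
$$
\widehat g(\Phi^f_t\Phi^g_sX)-\widehat g(\Phi^g_sX)=tU+o(|t|+|s|),\qquad
\widehat f(\Phi^g_s\Phi^f_tX)-\widehat f(\Phi^f_tX)=sV+o(|t|+|s|).
$$
Then $U$ and $V$ are functions of $X$, written $\cD_fg(X,\mu)$ and $\cD_gf(X,\mu)$, and we set $\br fg(\cdot,\mu)=\cD_fg(\cdot,\mu)-\cD_gf(\cdot,\mu)\in L^2(\mu;\R^d)$.
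\end{definition}

We say that the \emph{total derivatives are continuous} if the derivatives of $\widehat g(\Phi^f_tX)$ and $\widehat f(\Phi^g_tX)$ at $t=0$ exist and are bounded continuous functions of $X$ on each $\cH_R$. In this case (H2) holds and every law is regular.

\begin{lemma}\label{lem:consistency}
If $\mu$ is regular, then $\sB_Q\varphi(\mu)\to\int\nabla\varphi\cdot\br fg(\cdot,\mu)\,d\mu$ as $|Q|\to0$. Hence $\beta(\mu)=\|P_\mu\br fg(\cdot,\mu)\|_{L^2(\mu)}$, which is zero if and only if $\dv(\mu\br fg(\cdot,\mu))=0$.
\end{lemma}

\begin{proof}
Let $h$ be the side of $Q$ and let $Y_t=\Phi^f_t\Phi^g_sX$. We have $\nabla\varphi(Y_{t_2})-\nabla\varphi(Y_{t_1})=\int_{t_1}^{t_2}D^2\varphi(Y_t)\widehat f(Y_t)\,dt$. The map $Y\mapsto D^2\varphi(Y)\widehat f(Y)$ is continuous from each $\cH_R$ to $\cH$, by dominated convergence. Therefore, uniformly in $s\in[s_1,s_2]$,
$$
\Big[\langle\nabla\varphi(Y_t),\widehat g(Y_t)\rangle\Big]_{t=t_1}^{t=t_2}=h\langle D^2\varphi(X)\widehat f(X),\widehat g(X)\rangle+h\langle\nabla\varphi(X),U\rangle+o(h).
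$$
The second integrand in $\sB_Q\varphi$ has the symmetric expansion, and the Hessian terms cancel.
\end{proof}

\subsection{Commutation criterion}

\begin{theorem}\label{thm:criterion}
Under Assumptions~\ref{ass:flows} and~\ref{ass:holder}, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the weak bracket vanishes at every $\mu\in\cK$;
\item for every $\mu\in\cK$, we have $\Phi^g_s\Phi^f_t\mu=\Phi^f_t\Phi^g_s\mu$ for all $|s|,|t|$ small enough, depending on $\mu$;
\item this identity holds whenever $\mu\in\cK_R$ and $|s|+|t|$ is admissible for $R$, and thus for all $s,t\in\R$ if the flows are complete.
\end{enumerate}
Suppose in addition that the fields are Lipschitz, or that their total derivatives are continuous. Then the regular laws are dense in $\cK$, and these assertions are equivalent to
\begin{enumerate}[label=\textnormal{(\roman*)},start=4]
\item $\dv\big(\mu\,\br fg(\cdot,\mu)\big)=0$ for every regular law $\mu\in\cK$.
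\end{enumerate}
\end{theorem}

Let $\beta_T(\mu)$ be the supremum of $\beta$ over $\cO_T(\mu)$. For Lipschitz fields, \emph{we take this supremum over the regular laws of $\cO_T(\mu)$ only}.

\begin{theorem}\label{thm:quantitative}
Let Assumptions~\ref{ass:flows} and~\ref{ass:holder} hold, and let $R\ge1$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There are $C,c,h_0>0$ such that, for $\mu\in\cK_R$ and $0<h\le h_0$, with $b=\beta_{2h}(\mu)$,
$$
W_2\big(\Phi^g_h\Phi^f_h\mu,\Phi^f_h\Phi^g_h\mu\big)\le h^2\big(b+C(1+b)h^c\big).
$$
\item If $\mu$ is regular, then $h^{-2}W_2(\Phi^g_h\Phi^f_h\mu,\Phi^f_h\Phi^g_h\mu)\to\|P_\mu\br fg(\cdot,\mu)\|_{L^2(\mu)}$ as $h\to0^+$.
\item Let the fields be Lipschitz, let $T,R'$ be as in Assumption~\ref{ass:flows}(b), and let $L>0$ be a Lipschitz constant of $\widehat f,\widehat g$ on $\cH_{R'}$. For $\mu\in\cK_R$, $st\neq0$ and $|s|+|t|\le T$,
$$
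W_2\big(\Phi^g_s\Phi^f_t\mu,\Phi^f_t\Phi^g_s\mu\big)\le\frac{(e^{L|s|}-1)(e^{L|t|}-1)}{L^2}\,\beta_{|s|+|t|}(\mu).
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
There are a class $\cK\subset\mathcal P_2(\R^2)$ and fields $f,g$ on $\cK$, smooth in $x$, with the following properties. Assumption~\ref{ass:flows} holds with complete flows and with an Osgood modulus $\omega(r)=O(r^{1/2})$. The total derivatives are continuous and $\br fg=0$ on $\cK$. Nevertheless, $\Phi^g_1\Phi^f_1\mu\ne\Phi^f_1\Phi^g_1\mu$ for some $\mu\in\cK$.
\end{theorem}

\begin{remark}[The whole space]\label{rem:whole}
Let $\cK_R$ be the ball of radius $R$ about $\delta_0$. Assumption~\ref{ass:flows} holds with $\omega(r)=r$ and complete flows as soon as each $u\in\{f,g\}$ satisfies $|u(x,\mu)|\le C(1+|x|+W_2(\mu,\delta_0))$ and
$$
|u(x,\mu)-u(y,\nu)|\le C_R\big(|x-y|+(1+|x|)W_2(\mu,\nu)\big)\qquad\forall\mu,\nu\in\cK_R .
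$$
These are the bounds of \cite[Assumption~2.3]{BHPT}, without differentiability. In this setting, \emph{the flows commute if and only if $\br fg(\cdot,\mu)=0$ in $L^2(\mu)$ at every regular law}.

Sufficiency follows from Theorem~\ref{thm:criterion}. For necessity, we argue as in \cite{BHPT}. If $X$ takes finitely many values, then $\Phi^g_s\Phi^f_tX$ and $\Phi^f_t\Phi^g_sX$ are injective functions of $X$ with the same law. The set of $(t,s)$ where they coincide is therefore open and closed, and it contains the origin. By density the lifted flows commute on $\cH$, and \eqref{expansion} below gives the claim.

Under \cite[Assumption~2.3]{BHPT}, the total derivatives are continuous in $(x,\mu)$ with linear growth, so their lifts are continuous and every law is regular. In view of \cite[Remark~2.12]{BHPT}, we recover \cite[Theorem~2.11]{BHPT}.
\end{remark}

\begin{remark}[A single initial law]
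Let the flows be complete and let $\mu_0\in\cK$. If $\Phi^g_s\Phi^f_t\mu_0=\Phi^f_t\Phi^g_s\mu_0$ for all $s,t$, then every word maps $\mu_0$ to a law of this form, and the flows commute on each $\cO_R(\mu_0)$. Applying Theorem~\ref{thm:criterion} to the class $\bigcup_R\cO_R(\mu_0)$, we see that commutation at $\mu_0$ for all times is equivalent to the vanishing of the weak bracket on this class.
\end{remark}

\section{Dyadic estimates for observables}\label{sec:dyadic}

In this section and the next, Assumptions~\ref{ass:flows} and~\ref{ass:holder} are in force, $R$ is fixed, and $h>0$ is small in terms of $R$. By finitely many applications of Assumption~\ref{ass:flows}(b), all the trajectories below stay in one set $\cH_{R''}$, on which $\widehat f$ and $\widehat g$ are bounded and $\alpha$-H\"older. The constants $C$ depend only on $d$, the fields and $R$. We set
$$
\gamma=2\ \text{ if (H2) holds},\qquad\gamma=1+\alpha\ \text{ otherwise},\qquad\sigma=\alpha\gamma-1>0,
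$$
and $\Delta_h(X)=\Phi^g_h\Phi^f_hX-\Phi^f_h\Phi^g_hX$.

\subsection{Short words}

\begin{lemma}\label{lem:words}
If $\Theta$ has duration at most $4h$ and $\rho\ge h^{1/(1-\alpha)}$, then
\begin{equation}\label{near-translation}
\|(\Theta X-\Theta Y)-(X-Y)\|\le Ch\big(\|X-Y\|+\rho\big)^\alpha .
\end{equation}
If $|s|,|t|\le h$, then
\begin{equation}\label{exchange}
\|\Phi^g_s\Phi^f_tX-\Phi^f_t\Phi^g_sX\|\le Ch^\gamma .
\end{equation}
If $\mu=\mu_X$ is regular, then
\begin{equation}\label{expansion}
\Delta_h(X)=h^2\br fg(X,\mu)+o(h^2)\quad\text{in }\cH .
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the largest distance between the two trajectories of $\Theta$ at equal times. The left side of \eqref{near-translation} is at most $Chm^\alpha$. Likewise, $m\le\|X-Y\|+Chm^\alpha$, and Young's inequality gives $Chm^\alpha\le m/2+Ch^{1/(1-\alpha)}$. Hence $m\le C(\|X-Y\|+\rho)$, which proves \eqref{near-translation}.

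The difference in \eqref{exchange} equals
\begin{equation}\label{integral-form}
\int_0^s\big(\widehat g(\Phi^g_{s'}\Phi^f_tX)-\widehat g(\Phi^g_{s'}X)\big)ds'-\int_0^t\big(\widehat f(\Phi^f_{t'}\Phi^g_sX)-\widehat f(\Phi^f_{t'}X)\big)dt'.
\end{equation}
The integrands are $O(h^\alpha)$, which gives \eqref{exchange} with the exponent $1+\alpha$. Let now $m$ be the maximum of the left side of \eqref{exchange} over $|s|,|t|\le h$. Exchanging the two flows in the first term of each integrand changes it by at most $Cm^\alpha$. Under (H2), we get $m\le Chm^\alpha+Ch^2$, and thus $m\le Ch^2$ because $1/(1-\alpha)>2$. In both cases $m^\alpha\le Ch^{1+\sigma}=o(h)$, so the same exchange in \eqref{integral-form} and Definition~\ref{def:regular} give \eqref{expansion}.
\end{proof}

We may take $\rho=h^\gamma$ in \eqref{near-translation}. Hence
\begin{equation}\label{small-error}
\|X-Y\|\le Ch^\gamma\quad\Longrightarrow\quad\|(\Theta X-\Theta Y)-(X-Y)\|\le Ch^{2+\sigma}.
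\end{equation}
In particular, exchanging two consecutive flows in a word of duration $O(h)$ moves its end point by $O(h^\gamma)$.

For integers $n,m\ge1$, one passes from $\Phi^g_{mh}\Phi^f_{nh}X$ to $\Phi^f_{nh}\Phi^g_{mh}X$ by a chain of $nm$ exchanges,
\begin{equation}\label{chain}
\Theta_{ij}\Phi^g_h\Phi^f_hX_{ij}\ \longrightarrow\ \Theta_{ij}\Phi^f_h\Phi^g_hX_{ij},\qquad X_{ij}=\Phi^f_{ih}\Phi^g_{jh}X,\quad\Theta_{ij}=\Phi^g_{(m-1-j)h}\Phi^f_{(n-1-i)h}.
\end{equation}
Here $j$ increases from $0$ to $m-1$ and, for each $j$, the index $i$ decreases from $n-1$ to $0$.

\subsection{The tree of squares}

Fix $X\in\cH_R$ and let $Q_0=[0,h]^2$. We attach a point $X_Q$ to each dyadic subsquare $Q$ of $Q_0$. We start with $X_{Q_0}=X$. If $Q'$ is a child of $Q$ of side $l$, whose lower left corner is that of $Q$ shifted by $(il,jl)$ with $i,j\in\{0,1\}$, then $X_{Q'}=\Phi^f_{il}\Phi^g_{jl}X_Q$. Thus, if $Q$ has side $l$, the point $X_Q$ is the image of $X$ under a word of duration at most $2h-2l$. We set $B_Q=l^{-2}\Delta_l(X_Q)$. By \eqref{exchange}, \eqref{small-error} and \eqref{chain} with $n=m=2$,
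\begin{equation}\label{additivity}
\|B_Q\|\le Cl^{\gamma-2},\qquad\Big\|B_Q-\frac14\sum_{Q'\text{ child of }Q}B_{Q'}\Big\|\le Cl^\sigma .
\end{equation}

A \emph{branch} is a sequence $(Q_k)$ in which $Q_{k+1}$ is a child of $Q_k$. It shrinks to a point $p$, and $X_{Q_k}$ converges to a point $X_p$ whose law $\mu_p$ lies in $\cO_{2h}(\mu_X)$. Almost every $p$ belongs to exactly one branch, denoted by $(Q_k(p))$. For the other points, the notation $X_p$ refers to the chosen branch.

\begin{lemma}\label{lem:branch}
Let $Q$ be a square of a branch shrinking to $p$, with side $l$ and lower left corner $q$. Let $(t,s)\in Q-p$ and $(t',s')=(t,s)+p-q$. The four points
$$
\Phi^f_t\Phi^g_sX_p,\qquad\Phi^g_s\Phi^f_tX_p,\qquad\Phi^f_{t'}\Phi^g_{s'}X_Q,\qquad\Phi^g_{s'}\Phi^f_{t'}X_Q
$$
are within $Cl^\gamma$ of each other. Moreover, for every $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{branch-limit}
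\langle\nabla\varphi(X_{Q_k}),B_{Q_k}\rangle-\sB_{Q_k-p}\varphi(\mu_p)\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $q_k$ be the lower left corner of $Q_k$, let $(t_k,s_k)=p-q_k$, and set $Y_k=\Phi^f_{t_k}\Phi^g_{s_k}X_{Q_k}$. One exchange turns $Y_{k+1}$ into $Y_k$, so $\|Y_{k+1}-Y_k\|\le C(2^{-k}h)^\gamma$. Since $Y_k\to X_p$, we have $\|Y_k-X_p\|\le C(2^{-k}h)^\gamma$. Applying $\Phi^f_t\Phi^g_s$ and making further exchanges proves the first claim.

We regard $F_\varphi$ and $\sL_uF_\varphi$ as functions of random variables. Integration along the two paths gives
\begin{multline*}
F_\varphi(\Phi^g_l\Phi^f_lX_Q)-F_\varphi(\Phi^f_l\Phi^g_lX_Q)\\
=\int_0^l\Big[\sL_gF_\varphi(\Phi^g_{s'}\Phi^f_{t'}X_Q)\Big]_{t'=0}^{t'=l}ds'-\int_0^l\Big[\sL_fF_\varphi(\Phi^f_{t'}\Phi^g_{s'}X_Q)\Big]_{s'=0}^{s'=l}dt'.
\end{multline*}
The functions $\sL_fF_\varphi$ and $\sL_gF_\varphi$ are $\alpha$-H\"older. By the first claim, the right side is $l^2\sB_{Q-p}\varphi(\mu_p)+O(l^{2+\sigma})$. By Taylor's formula, the left side is $l^2\langle\nabla\varphi(X_Q),B_Q\rangle+O(l^{1+\gamma})$. This proves \eqref{branch-limit}.
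\end{proof}

The next lemma replaces Rademacher's theorem on $\cK$. We use the fact that a Lipschitz map from a subset of $\R^2$ to a Hilbert space has a Lipschitz extension to $\R^2$, which is differentiable almost everywhere (see \cite[Chapters~1 and~6]{BL}).

\begin{lemma}\label{lem:rademacher}
If the fields are Lipschitz, then $\mu_p$ is regular for almost every $p\in Q_0$. In particular, the regular laws are dense in $\cK$.
\end{lemma}

\begin{proof}
Here $\gamma=2$. Let $l_k=2^{-k}h$, and let $E_j$ be the set of $p$ such that $\operatorname{dist}(p,\partial Q_k(p))\ge l_k^{3/2}/j$ for every $k$. Its complement in $Q_0$ has measure at most $4h^2j^{-1}\sum_kl_k^{1/2}$, so $\bigcup_jE_j$ has full measure.

Let $p,p'\in E_j$ be distinct, and let $Q_k$ be the smallest dyadic square containing both. Then $|p-p'|\ge l_{k+1}^{3/2}/j$. Applying Lemma~\ref{lem:branch} to $p$ and to $p'$, with $(t,s)=p'-p$, we get
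\begin{equation}\label{tangency}
\|X_{p'}-\Phi^f_t\Phi^g_sX_p\|\le Cl_k^2\le C_j|p'-p|^{4/3}.
\end{equation}
Hence $p\mapsto(\widehat f(X_p),\widehat g(X_p))$ is Lipschitz on $E_j$. Almost every $p\in E_j$ is a density point of $E_j$ at which a Lipschitz extension of this map is differentiable. For such a point, consider the Lipschitz map
$$
\Psi(t,s)=\big(\widehat f(\Phi^f_t\Phi^g_sX_p),\widehat g(\Phi^f_t\Phi^g_sX_p)\big).
$$
By \eqref{tangency}, it is differentiable at $0$ along the set $E_j-p$, which has density one at $0$. Being Lipschitz, it is differentiable at $0$. Reversing the order of the two flows changes $\Psi$ by $O(t^2+s^2)$. Thus $\mu_p$ is regular. Finally, $\|X_p-X\|\le Ch$, and $h$ is arbitrarily small.
\end{proof}

\subsection{A uniform weak estimate}

\begin{proposition}\label{prop:weak}
Let $X\in\cH_R$ and $b=\beta_{2h}(\mu_X)<\infty$. If $\varphi\in C^1(\R^d)$ has a $\Lambda$-Lipschitz gradient, then
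$$
h^{-2}\langle\nabla\varphi(X),\Delta_h(X)\rangle\le(b+Ch^\sigma)\|\nabla\varphi(X)\|+C(1+b)\Lambda h^{\gamma-1}.
$$
\end{proposition}

\begin{proof}
We may assume that $\varphi\in C_c^\infty(\R^d)$. Indeed, after mollifying $\varphi$, we replace it by $\varphi_k=\chi(\cdot/k)(\varphi-\varphi(0))$, with $\chi$ a smooth cutoff. Then $\nabla\varphi_k\to\nabla\varphi$ in $L^2(\mu_X)$ and $\limsup_k\|D^2\varphi_k\|_\infty\le C\Lambda$.

Set $n=\|\nabla\varphi(X)\|$ and $D(Q)=\langle\nabla\varphi(X_Q),B_Q\rangle$. The norms $\|\nabla\varphi(X_Q)\|$ and $\|\nabla\varphi(X_p)\|$ are at most $n+C\Lambda h$. By \eqref{additivity}, a square $Q$ of side $l$ satisfies
$$
\Big|D(Q)-\frac14\sum_{Q'}D(Q')\Big|\le C(n+\Lambda h)l^\sigma+C\Lambda l^{\gamma-1}.
$$
The sum of these errors over all the levels is at most $E=C(nh^\sigma+\Lambda h^{\gamma-1})$. Choose a branch by taking at each step the child with the largest value of $D$. Then $D(Q_0)\le E+D(Q_k)$ for every $k$. By \eqref{branch-limit} and Definition~\ref{def:weak},
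$$
D(Q_0)\le E+\beta(\mu_p)\|\nabla\varphi(X_p)\|\le E+b(n+C\Lambda h).
$$

For Lipschitz fields, $b$ bounds $\beta$ at regular laws only, and we average instead:
$$
D(Q_0)\le E+h^{-2}\int_{Q_0}D(Q_k(p))\,dp .
$$
The function $D$ is bounded, since $\gamma=2$. By \eqref{branch-limit} and Lemma~\ref{lem:rademacher}, $\limsup_kD(Q_k(p))\le b(n+C\Lambda h)$ for almost every $p$. Fatou's lemma gives the same conclusion.
\end{proof}

\section{Estimates in the Wasserstein distance}\label{sec:wasserstein}

\subsection{Transport of gradients}

The potentials which compute $W_2$ for a commutator of size $h^2$ vary at the scale $h^2$. For such potentials, Proposition~\ref{prop:weak} is useless on $Q_0$, but it is effective on much smaller squares. We must therefore move the test function from the end points of the commutator to each $X_Q$. Composing it with the flows would destroy its regularity, so we construct a new potential by optimal transport.

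\begin{lemma}\label{lem:gradient}
Let $Y,Z\in\cH$, $\lambda\in[0,1]$ and $\rho\ge0$. Assume that, for all relabellings $\pi_0,\pi_1$, with $Y_i=Y\circ\pi_i$ and $Z_i=Z\circ\pi_i$,
\begin{equation}\label{almost-isometry}
\|(Z_1-Z_0)-(Y_1-Y_0)\|\le\lambda\big(\|Y_1-Y_0\|+\rho\big).
\end{equation}
If $\psi$ has a $\Lambda$-Lipschitz gradient, with $\Lambda>0$, then there is $\varphi$ with a $40\Lambda$-Lipschitz gradient such that
$$
\|\nabla\varphi(Y)-\nabla\psi(Z)\|\le32\lambda\|\nabla\psi(Z)\|+160\Lambda\rho .
$$
\end{lemma}

\begin{proof}
Let $\xi=\nabla\psi(Z)$, $\xi_i=\xi\circ\pi_i$ and $\eta=1/(40\Lambda)$. By \eqref{W2}, we can choose $\pi_0,\pi_1$ so that $(Y_0-\eta\xi_0,\,Y_1+\eta\xi_1)$ is an optimal coupling of the laws of $Y-\eta\xi$ and $Y+\eta\xi$. Set $r=\|Y_1-Y_0\|$ and $w=r+\rho$. Then $\|Z_1-Z_0\|\le2w$ and $\|\xi_1-\xi_0\|\le2\Lambda w$.

Comparison with the coupling $(Y-\eta\xi,Y+\eta\xi)$ gives $\|Y_1-Y_0+\eta(\xi_0+\xi_1)\|^2\le4\eta^2\|\xi\|^2$. By the parallelogram identity, this reads
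\begin{equation}\label{optimality}
r^2\le-2\eta\langle Y_1-Y_0,\xi_0+\xi_1\rangle+\eta^2\|\xi_1-\xi_0\|^2 .
\end{equation}
Since $Z_0$ and $Z_1$ have the same law, $\E[\psi(Z_1)-\psi(Z_0)]=0$. Averaging the Taylor expansions at $Z_0$ and at $Z_1$, we obtain $|\langle Z_1-Z_0,\xi_0+\xi_1\rangle|\le\Lambda\|Z_1-Z_0\|^2$. With \eqref{almost-isometry}, this yields
$$
|\langle Y_1-Y_0,\xi_0+\xi_1\rangle|\le4\Lambda w^2+2\lambda\|\xi\|w .
$$
Hence \eqref{optimality} implies $r^2\le w^2/4+4\eta\lambda\|\xi\|w$. As $w^2\le2r^2+2\rho^2$, we conclude that
$$
w\le16\eta\lambda\|\xi\|+2\rho .
$$

Apply Lemma~\ref{lem:potentials} to this optimal coupling, take the potential at $\theta=1/2$, and divide it by $2\eta$. We get a function $\varphi$ with an $\eta^{-1}$-Lipschitz gradient such that
$$
\nabla\varphi(M)=\frac{Y_1-Y_0}{2\eta}+\frac{\xi_0+\xi_1}2,\qquad\text{where }M=\frac{Y_0+Y_1}2+\frac\eta2(\xi_1-\xi_0).
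$$
We have $\|M-Y_1\|\le w$ and $\|\nabla\varphi(M)-\xi_1\|\le w/\eta$. Therefore $\|\nabla\varphi(Y)-\xi\|=\|\nabla\varphi(Y_1)-\xi_1\|\le2w/\eta$, which is the claimed bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantitative}}

Let $\mu=\mu_X$, $A=\Phi^g_h\Phi^f_hX$ and $A'=\Phi^f_h\Phi^g_hX$. Let $Z$ be a point of the segment $[A',A]$, and let $\psi$ have a $\Lambda$-Lipschitz gradient. We set
$$
\xi=\nabla\psi(Z),\qquad N=\|\xi\|+\Lambda h^2,\qquad\eps=\frac{2\alpha-1}{2-\alpha},\qquad\rho=h^{2+\eps}.
$$
Then $\rho\ge h^{1/(1-\alpha)}$ and $h\rho^{\alpha-1}=h^\eps$. For each dyadic square $Q$, both $A$ and $A'$ are images of $X_Q$ under words of duration at most $4h$. By \eqref{equivariance}, \eqref{near-translation} and convexity, \eqref{almost-isometry} holds with $Y=X_Q$ and $\lambda=Ch^\eps\le1$. Lemma~\ref{lem:gradient} provides $\varphi_Q$, with a $40\Lambda$-Lipschitz gradient, such that
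\begin{equation}\label{transported}
\|\nabla\varphi_Q(X_Q)-\xi\|\le Ch^\eps N .
\end{equation}

\emph{Proof of (a).} We may assume that $b<\infty$. Choose $m>2$ such that
$$
m(\gamma-1)>2,\qquad m(2-\gamma)<\eps .
$$
If $\gamma=2$, any $m>2$ works. If $\gamma=1+\alpha$, we need $2/\alpha<m<\eps/(1-\alpha)$, which is possible exactly when $\alpha>4/5$. Let $2c=\min\{\sigma,\ m(\gamma-1)-2,\ \eps-m(2-\gamma)\}$.

Consider the dyadic squares $Q$ whose side $l$ satisfies $h^m/2<l\le h^m$. Since $\cO_{2l}(\mu_{X_Q})\subset\cO_{2h}(\mu)$, Proposition~\ref{prop:weak} at $X_Q$, together with \eqref{transported} and \eqref{additivity}, gives
\begin{align*}
\langle\xi,B_Q\rangle&\le(b+Cl^\sigma)\big(\|\xi\|+Ch^\eps N\big)+C(1+b)\Lambda l^{\gamma-1}+Ch^\eps Nl^{\gamma-2}\\
&\le b\|\xi\|+C(1+b)h^{2c}N .
\end{align*}
By \eqref{additivity}, $B_{Q_0}=h^{-2}(A-A')$ differs from the mean of these $B_Q$ by at most $Ch^\sigma$. Hence
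$$
\langle\nabla\psi(Z),A-A'\rangle\le h^2\big(b+C(1+b)h^{2c}\big)\|\nabla\psi(Z)\|+C(1+b)h^{4+2c}\Lambda .
$$
This holds for all $Z$ and $\psi$, and Lemma~\ref{lem:duality} yields (a).

\emph{Proof of (b).} We use \eqref{transported} with $Q=Q_0$. By the approximation at the start of the proof of Proposition~\ref{prop:weak}, $\nabla\varphi_{Q_0}$ belongs to the range of $P_\mu$. Thus \eqref{expansion} and Lemma~\ref{lem:consistency} give
$$
\langle\xi,A-A'\rangle\le h^2\big(\beta(\mu)\|\xi\|+o(1)N\big),
$$
where $o(1)$ does not depend on $Z$ or $\psi$. By Lemma~\ref{lem:duality}, $W=W_2(\mu_A,\mu_{A'})$ satisfies $W\le h^2(\beta(\mu)+o(1))$. Conversely, for $\varphi\in C_c^\infty(\R^d)$, Taylor's formula along an optimal coupling gives
$$
h^2\big(\langle\nabla\varphi(X),\br fg(X,\mu)\rangle+o(1)\big)=F_\varphi(\mu_A)-F_\varphi(\mu_{A'})\le\|\nabla\varphi(A')\|\,W+\tfrac12\|D^2\varphi\|_\infty W^2 .
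$$
Letting $h\to0$ and taking the supremum over $\varphi$ proves the lower bound.

\emph{Proof of (c).} Changing the sign of $f$ or $g$ does not change $\beta$, so we assume that $s,t>0$. Let $b=\beta_{s+t}(\mu)<\infty$, $n=\lfloor t/h\rfloor$ and $m=\lfloor s/h\rfloor$. We apply (a), with $R'$ in place of $R$, at each point $X_{ij}$ of the chain \eqref{chain}. By \eqref{stability},
$$
W_2\big(\Phi^g_{mh}\Phi^f_{nh}\mu,\Phi^f_{nh}\Phi^g_{mh}\mu\big)\le\big(b+C(1+b)h^c\big)\sum_{i<n}\sum_{j<m}h^2e^{L(i+j)h}.
$$
Letting $h\to0$ proves (c). \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

Clearly (iii) implies (ii). Under (ii), the function $(t,s)\mapsto F_\varphi(\Phi^f_t\Phi^g_s\mu)$ has the partial derivatives $\sL_fF_\varphi$ and $\sL_gF_\varphi$ near the origin. Both integrals in $\sB_Q\varphi(\mu)$ then equal its rectangular increment over $Q$, and (i) follows. By Lemma~\ref{lem:consistency}, (i) implies (iv). The density of the regular laws is Lemma~\ref{lem:rademacher} for Lipschitz fields, and is immediate when the total derivatives are continuous. Assertion (i) implies that all the numbers $\beta_T(\mu)$ vanish, and so does (iv) in these two cases. It remains to deduce (iii) from this vanishing.

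Let $\mu=\mu_X\in\cK_R$, consider the tree of squares at $X$, and set
$$
l_k=2^{-k}h,\qquad a_k=l_k^{-2}\max_{Q\text{ of side }l_k}W_2\big(\Phi^g_{l_k}\Phi^f_{l_k}\mu_{X_Q},\Phi^f_{l_k}\Phi^g_{l_k}\mu_{X_Q}\big).
$$
By Theorem~\ref{thm:quantitative}(a), we have $a_k\le Cl_k^c\le l_{k+1}^{c/2}$ for all $k$, if $h$ is small in terms of $R$. By \eqref{stability} and \eqref{chain} with $n=m=2$, we have $a_k\le a(l_k)$, where
$$
\dot a=Ca\,\ell(l_{k+1}^2a),\qquad a(0)=a_{k+1},\qquad\ell(r)=\omega(r)/r .
$$
The function $\ell$ is nonincreasing, since $\omega$ is concave. As long as $a\le l_{k+1}^{c/2}$, we have $l_{k+1}^2a\ge a^q$ with $q=1+4/c$, and so $\dot a\le Ca\,\ell(a^q)$. With $I(r)=\int_r^1dr'/\omega(r')$, this means that $\frac d{dt}I(a^q)\ge-Cq$.

If $a_k>a_{k+1}$, the solution reaches the value $a_k\le l_{k+1}^{c/2}$ by the time $l_k$. Therefore
$$
I(a_k^q)\ge I(a_{k+1}^q)-Cql_k,
$$
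and this is also true if $a_k\le a_{k+1}$. Summing, we get $I(a_0^q)\ge I(a_k^q)-2Cqh$. The right side tends to infinity with $k$, by the Osgood condition. Hence $a_0=0$.

Thus, for every $R$, the maps $\Phi^f_h$ and $\Phi^g_h$ commute on $\cK_R$ for all small $h$. We apply this on $\cK_{R'}$ at each step of \eqref{chain}. This gives (iii) for $t=nh$ and $s=mh$, and for all admissible $s,t\ge0$ by continuity. The other signs follow by replacing $f$ with $-f$ or $g$ with $-g$. \qed

\section{Singular interactions and a counterexample}\label{sec:examples}

\subsection{Coulomb and Biot-Savart interactions}

Let $d\ge2$. We say that $K\in C^1(\R^d\setminus\{0\};\R^d)$ is of \emph{Coulomb type} if $|K(z)|\le C|z|^{1-d}$, $|DK(z)|\le C|z|^{-d}$, and the distributional divergence of $K$ is a finite measure. Examples are the attractive and repulsive Newtonian kernels, and the Biot-Savart kernel in the plane. Let $\cK_R$ be the closed set of laws in $\Ptwo$ with density at most $R$.

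\begin{proposition}\label{prop:coulomb}
Let $f=K_f*\mu$ and $g=K_g*\mu$, with kernels of Coulomb type. Assumption~\ref{ass:flows} holds with $\omega(r)=r\log(e+1/r)$, and the flows are complete if both kernels are divergence free. The total derivatives are continuous, and
$$
\br fg(x,\mu)=\int\Big(DK_g(x-y)\big(f(x,\mu)-f(y,\mu)\big)-DK_f(x-y)\big(g(x,\mu)-g(y,\mu)\big)\Big)d\mu(y),
$$
where the integral converges absolutely. Consequently, on any invariant subclass whose intersection with each $\cK_R$ is closed, the flows commute if and only if $\dv(\mu\br fg(\cdot,\mu))=0$ for all laws $\mu$ of the subclass.
\end{proposition}

\begin{proof}
The first estimates go back to Yudovich \cite{Yud} and Loeper \cite{Loe}, and we recall the argument. For $0<\delta\le1/2$, let $K^\delta=(1-\chi(\cdot/\delta))K$, where $\chi$ is a smooth cutoff equal to one on the unit ball. Let $k_\delta(z)=(|z|+\delta)^{-d}$. Distinguishing whether or not $|z-z'|\le(|z|+\delta)/2$, we find
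$$
|K^\delta(z)-K^\delta(z')|\le C|z-z'|\big(k_\delta(z)+k_\delta(z')\big).
$$
For $\mu\in\cK_R$, we also have
$$
|K*\mu|\le C_R,\qquad|(K-K^\delta)*\mu|\le C_R\delta,\qquad k_\delta*\mu\le C_R\log(1/\delta).
$$
Taking $\delta=\min(|x-x'|,1/2)$ shows that $K*\mu$ has the modulus $C_R\omega$. For $X,Y\in\cH_R$ and $V=|X-Y|$, the difference of the two lifts at $a\in(0,1)$ is at most
$$
C_R\delta+C\int_0^1\big(V(a)+V(a')\big)\big(k_\delta(X(a)-X(a'))+k_\delta(Y(a)-Y(a'))\big)\,da'.
$$
By Schur's test, its norm is at most $C_R(\delta+\|V\|\log(1/\delta))$. The choice $\delta=\min(\|V\|,1/2)$ proves Assumption~\ref{ass:flows}(a).

To prove (b), we mollify the kernels at the scale $\delta$. The resulting fields are Lipschitz, and their divergence is bounded by $C\|\mu\|_\infty$. Along a word of duration $t$, the quantity $1/\|\mu\|_\infty$ therefore decreases by at most $Ct$, where $C=0$ for divergence-free kernels. On $\cK_{R'}$, the mollified fields are within $C_{R'}\omega(\delta)$ of $f$ and $g$. By Osgood's lemma, their trajectories converge in the closed set $\cH_{R'}$ as $\delta\to0$.

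Finally, the derivative of the lift of $K_g^\delta*\mu$ along the flow of $f$ is the lift of
$$
\int DK^\delta_g(x-y)\big(f(x,\mu)-f(y,\mu)\big)\,d\mu(y).
$$
This lift is bounded and continuous on $\cH_R$, by dominated convergence. Replacing $K_g^\delta$ with $K_g$ changes the integral by at most $C_R\int_{|z|\le C\delta}|z|^{-d}\omega(|z|)\,dz$, which tends to zero. Hence $\cD_fg$ exists, is bounded and continuous, and is given by this integral with $K_g$. The same holds for $\cD_gf$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The divergence cannot be removed from the criterion. Let $d=2$, $K_f(z)=z/(2\pi|z|^2)$ and $K_g=JK_f$, where $J$ is the rotation by $\pi/2$. Then $g$ generates the Euler flow, which fixes the radial laws, while the flow of $f$ preserves their class. The two flows thus commute on this class. There, $f=\Omega x$ and $g=\Omega Jx$, with $\Omega(x)=\mu(\{|y|<|x|\})/(2\pi|x|^2)$. The derivative of $\Omega$ is $-2\Omega^2$ along the characteristics of $f$, and is zero along those of $g$. Hence $\br fg=-2\Omega^2Jx$, which is nonzero in $L^2(\mu)$ for every radial bounded density.

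\subsection{Failure at the exponent $1/2$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first construct two vector fields $u,v$ on $\ell^\infty$, and then realize the coordinates as the positions of atoms. We write $|\cdot|$ for the norm of $\ell^\infty$, and we set $|z|_*^2=\sum_{k\ge1}2^{-k}z_k^2\le|z|^2$. Let $(\mathbf e_k)$ be the coordinate vectors.

\emph{The iteration.} We define fields $u^n,v^n$ which involve only the first $n$ coordinates and are smooth and bounded with all their derivatives. Their bracket $E^n=Dv^n\,u^n-Du^n\,v^n$ will satisfy $|E^n|\le8\cdot4^{-n}$. We start with $u^1=\cos z_1\,\mathbf e_1$ and $v^1=\sin z_1\,\mathbf e_1$, so that $E^1=\mathbf e_1$. For a large $\lambda$, we set
$$
P=-E^n+4^{-n}\mathbf e_{n+1},\qquad w=4^n\lambda^2z_{n+1},\qquad u^{n+1}=u^n+\frac{\cos w}\lambda P,\qquad v^{n+1}=v^n+\frac{\sin w}\lambda P .
$$
Then $|P|\le8\cdot4^{-n}$. The derivatives of $w$ along $u^{n+1}$ and $v^{n+1}$ are $\lambda\cos w$ and $\lambda\sin w$. Therefore, uniformly on $\ell^\infty$,
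\begin{equation}\label{step}
Dv^{n+1}u^{n+1}=Dv^nu^n+P\cos^2w+O(\lambda^{-1}),\qquad Du^{n+1}v^{n+1}=Du^nv^n-P\sin^2w+O(\lambda^{-1}),
\end{equation}
with constants depending on the previous stages only. It follows that $E^{n+1}=4^{-n}\mathbf e_{n+1}+O(\lambda^{-1})$.

We have $|e^{iw}-e^{iw'}|\le2|w-w'|^{1/2}$ and $|z_{n+1}|\le2^{(n+1)/2}|z|_*$. The increments $u^{n+1}-u^n$ and $v^{n+1}-v^n$ are thus $\frac12$-H\"older from $|\cdot|_*$ to $|\cdot|$, with seminorm at most $C2^{-3n/4}+O(\lambda^{-1})$, where $C$ is absolute.

Let $L_n\ge1$ be a nondecreasing sequence of Lipschitz constants of $u^n,v^n$ from $|\cdot|_*$ to $|\cdot|$, and fix $\delta\in(0,1/2]$. At stage $n$, we choose $\lambda$ so large that all the terms $O(\lambda^{-1})$ above are at most $4^{-n}$, and that the increments are bounded by $\delta2^{-n}e^{-nL_n}$. In particular, the bound on $E^{n+1}$ holds.

\emph{The limit.} The fields converge uniformly to bounded fields $u,v$, which are within $\delta e^{-nL_n}$ of $u^n,v^n$. From $|\cdot|_*$ to $|\cdot|$, they have the modulus
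$$
\omega(r)=\min\Big\{Cr^{1/2},\ \inf_n\big(L_nr+e^{-nL_n}\big)\Big\}.
$$
This function is concave and nondecreasing, and $\omega(r)\ge r$ on $[0,1]$ if we take $C\ge1$. For every $n$, we have $\int_0^1dr/\omega(r)\ge\int_0^1(L_nr+e^{-nL_n})^{-1}dr\ge n$. Hence $\omega$ is an Osgood modulus. The flows of $u^n,v^n$ converge, locally uniformly in time, to the unique global flows of $u,v$.

By \eqref{step}, the fields $Dv^nu^n$ and $Du^nv^n$ converge uniformly. Since $E^n\to0$, they have the same limit $M$, which is bounded and continuous from $|\cdot|_*$ to $|\cdot|$. Passing to the limit in the integrated identities, we see that $M$ is both the derivative of $v$ along the flow of $u$ and the derivative of $u$ along the flow of $v$.

The time-one flows of $\cos z_1$ and $\sin z_1$ do not commute at $0$. Indeed, the second fixes $0$, while the first sends $0$ to a point of $(0,\pi/2)$, which the second moves. The first components of $u,v$ are within $\delta$ of these two Lipschitz fields. By Gronwall's inequality, the time-one flows of $u,v$ do not commute at $z=0$ if $\delta$ is small.

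\emph{Realization on laws.} Let $\mu_z=\sum_{k\ge1}2^{-k}\delta_{(k,z_k)}$ and $\cK_R=\{\mu_z\mid|z|\le R\}$, which is compact in $\mathcal P_2(\R^2)$. Take $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(0)=1$, and set
$$
f(x,\mu_z)=\Big(0,\sum_k\chi(x_1-k)u_k(z)\Big),\qquad g(x,\mu_z)=\Big(0,\sum_k\chi(x_1-k)v_k(z)\Big).
$$
Two elements of $\cH_R$ have the form $X=(\kappa,z_\kappa)$ and $Y=(\kappa',z'_{\kappa'})$, with random integers $\kappa,\kappa'$. Since $|z_\kappa-z'_\kappa|\le|z_\kappa-z'_{\kappa'}|+2R|\kappa-\kappa'|$, we have $|z-z'|_*\le(1+2R)\|X-Y\|$. Moreover,
$$
|u_\kappa(z)-u_{\kappa'}(z')|\le\omega(|z-z'|_*)+C\min(1,|\kappa-\kappa'|),
$$
and likewise for $v$. This proves Assumption~\ref{ass:flows}(a). The lifted flows keep $\kappa$ fixed and move $z$ along $u$ and $v$, so they are complete. Both total derivatives equal $(0,M_\kappa(z))$, which is bounded and continuous on $\cH_R$. Thus $\br fg=0$. Since $z\mapsto\mu_z$ is injective, the time-one flows do not commute at $\mu_0$.
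\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

On an invariant class of laws, commutation is governed by the tangent part of the Lie-Lions bracket, and neither differentiability nor particle approximations are needed. Two questions remain open.

\paragraph{The weak criterion.}
For fields with continuous total derivatives, Theorems~\ref{thm:criterion} and~\ref{thm:sharp} identify $1/2$ as the threshold. Without (H2), our proof requires $\alpha>4/5$, because the lifted defect is only known to be $O(h^{1+\alpha})$. We do not know whether the weak criterion holds for $1/2<\alpha\le4/5$.

\paragraph{The whole space.}
The counterexample uses infinitely many atoms and lives on a proper subclass of $\mathcal P_2(\R^2)$. We have not determined whether the exponent $1/2$ is also optimal when the bracket vanishes on all of $\Ptwo$.

\appendix
\section{Two lemmas on optimal transport}

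The first lemma is classical. We use the Knott-Smith criterion \cite[Theorem~2.12]{Vil}: if $(Z_0,Z_1)$ is an optimal coupling for $W_2$, there is a proper lower semicontinuous convex function $\phi$ such that $Z_1\in\partial\phi(Z_0)$ almost surely.

\begin{lemma}\label{lem:potentials}
Let $(Z_0,Z_1)$ be an optimal coupling, and let $Z_\theta=(1-\theta)Z_0+\theta Z_1$. There is a $C^1$ solution of $\partial_\theta\psi_\theta+\frac12|\nabla\psi_\theta|^2=0$ on $(0,1)\times\R^d$ such that $\nabla\psi_\theta$ is $1/\min(\theta,1-\theta)$-Lipschitz and $\nabla\psi_\theta(Z_\theta)=Z_1-Z_0$ almost surely.
\end{lemma}

\begin{proof}
Set $\psi_\theta(z)=\min_x\{\phi(x)-\frac12|x|^2+\frac1{2\theta}|z-x|^2\}$. The function in braces is strongly convex. Its minimizer $x$ is characterized by $z=(1-\theta)x+\theta y$ with $y\in\partial\phi(x)$. For two such pairs, monotonicity of $\partial\phi$ gives $(x-x')\cdot(y-y')\ge0$, and hence
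$$
|z-z'|^2\ge\min(\theta,1-\theta)^2\big(|x-x'|^2+|y-y'|^2\big)\ge\min(\theta,1-\theta)^2\,|(y-x)-(y'-x')|^2 .
$$
The minimizer is therefore Lipschitz in $z$. It is constant along the lines $\theta\mapsto(1-\theta)x+\theta y$, and so it is continuous in $(\theta,z)$. By the envelope theorem, $\nabla\psi_\theta(z)=(z-x)/\theta=y-x$ and $\partial_\theta\psi_\theta(z)=-\frac12|y-x|^2$.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $A,A'\in\cH$ and $\Gamma,\kappa\ge0$. Assume that
$$
\langle\nabla\psi(Z),A-A'\rangle\le\Gamma\|\nabla\psi(Z)\|+\kappa\Lambda
$$
for every $Z\in[A',A]$, every $\Lambda>0$ and every $\psi$ with a $\Lambda$-Lipschitz gradient. Then $W_2(\mu_A,\mu_{A'})\le\Gamma+2\sqrt\kappa$.
\end{lemma}

\begin{proof}
Let $(Z_0,Z_1)$ be an optimal coupling of $\mu_{A'}$ and $\mu_A$, let $V=Z_1-Z_0$, and let $\psi_\theta$ be given by Lemma~\ref{lem:potentials}. Fix $\tau\in(0,1/2)$. For $\theta\in[\tau,1-\tau]$, the gradient of $\psi_\theta$ is $\tau^{-1}$-Lipschitz. The Hamilton-Jacobi equation along $Z_\theta$ and Taylor's formula give
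\begin{gather*}
\psi_{1-\tau}(Z_{1-\tau})-\psi_\tau(Z_\tau)=\frac{1-2\tau}2|V|^2,\\
\psi_{1-\tau}(Z_1)\ge\psi_{1-\tau}(Z_{1-\tau})+\frac\tau2|V|^2,\qquad\psi_\tau(Z_0)\le\psi_\tau(Z_\tau)-\frac\tau2|V|^2 .
\end{gather*}
Taking expectations, we get $\frac12W_2(\mu_A,\mu_{A'})^2\le\E\psi_{1-\tau}(A)-\E\psi_\tau(A')$.

For $r\in[0,1]$, let $\theta(r)=\tau+(1-2\tau)r$ and $\xi_r=\nabla\psi_{\theta(r)}(A'+r(A-A'))$. The potentials have quadratic growth, so we may integrate along the segment and take expectations:
$$
\E\psi_{1-\tau}(A)-\E\psi_\tau(A')=\int_0^1\Big(\langle\xi_r,A-A'\rangle-\frac{1-2\tau}2\|\xi_r\|^2\Big)dr\le\frac{\Gamma^2}{2(1-2\tau)}+\frac\kappa\tau .
$$
Thus $W_2(\mu_A,\mu_{A'})^2\le\Gamma^2/(1-2\tau)+2\kappa/\tau$. The infimum of the right side over $\tau$ is $(\Gamma+2\sqrt\kappa)^2$.
\end{proof}

\end{document}
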